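\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb,mathptmx}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[The Hausdorff dimension of partial transversals]{The Hausdorff dimension of partial transversals of analytic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of Silver's dichotomy that preserves Hausdorff dimension in every complete separable metric space. We also show that an analytic equivalence relation on $\R^n$ with null classes has a compact set of pairwise inequivalent points of dimension $n$. This extends a theorem of Marks, Rossegger and Slaman from countable Borel relations to analytic ones. Their finer theorem on gauge functions does not extend.
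\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\rho)$ stands for a complete separable metric space. An equivalence relation $E$ on $X$ is called Borel, or analytic, if it is such a subset of $X\times X$. It is called countable if all its classes are countable. We write $[x]_E$ for the class of a point $x$, and $[S]_E$ for the union of the classes that meet a set $S$. We call $S$ a \emph{partial transversal} if it meets each class at most once. We say that $E$ is \emph{smooth} on a Borel set $S$ if there is a Borel map $f$ from $S$ to the Cantor space $\Sigma=\{0,1\}^{\mathbb N}$ such that, on $S$, $xEy$ is equivalent to $f(x)=f(y)$. This holds if $S$ is a partial transversal or lies in one class.

In \cite{Si80}, Silver proved that a Borel, or even coanalytic, equivalence relation with uncountably many classes has a perfect partial transversal. His theorem controls only the cardinality of this set. Measure and category are too much to ask for, since every Borel partial transversal of the Vitali relation is null and meagre. In \cite{KSZ13}, Kanovei, Sabok and Zapletal investigated for which $\sigma$-ideals every equivalence relation becomes trivial on some Borel set outside the ideal.

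In \cite{MRS24}, Marks, Rossegger and Slaman raised the question whether Hausdorff dimension and Hausdorff measures can witness the complexity of a Borel equivalence relation, as Lebesgue measure does. They gave a negative answer for countable relations. Every countable Borel equivalence relation on $\R^n$ is smooth on a compact set of dimension $n$. On $\Sigma$, it has a compact partial transversal of positive $\mathcal H^g$-measure for every gauge function $g$ with $g(r)/r\to\infty$ as $r\to0$. For the Turing degrees more is now known: every maximal antichain of nonzero degrees has dimension one \cite{CP26}. The proof in \cite{MRS24} starts by generating the relation with countably many Borel functions, so it does not apply when the classes are uncountable. To our knowledge, that case has remained open.

Large partial transversals also occur in dynamics, because a scrambled set contains no two asymptotic points. In \cite{X95}, Xiong built a chaotic set of full Hausdorff dimension everywhere in the full shift. In \cite{LLX20}, Li, L\"u and Xiao did this for multiply Xiong chaotic sets, both in the full shift and in the Gauss system. Their method is to insert the images of each prefix $x_1\dotsb x_n$, under all self-maps of the words of length $n$, at later positions of $x$. A late part of the sequence then reveals the prefix, while the insertions are so sparse that no dimension is lost.

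We use this idea, with the late part of the sequence replaced by an invariant of the class, to settle the question for arbitrary classes. Our first result also applies to arbitrary analytic sets in place of $\R^n$.

\begin{thm}\label{main1}
Let $A\subset X$ be analytic, let $E$ be an analytic equivalence relation on $X$, and let $s\geq0$.
\begin{enumerate}
\item If $\dimh(A)>s$, then there is a compact set $K\subset A$ with $\dimh(K)>s$ that either lies in one class or is a partial transversal.
\item If $E$ is Borel, then exactly one of the following holds:
\begin{enumerate}
\item $A$ is covered by countably many classes and a set of dimension at most $s$;
\item $A$ contains a compact partial transversal of dimension greater than $s$.
\end{enumerate}
\end{enumerate}
\end{thm}

In the language of \cite{KSZ13}, the $\sigma$-ideal of sets of dimension at most $s$ has total canonization for analytic equivalence relations, and it has the Silver property. In Euclidean space the full dimension is attained.

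\begin{thm}\label{main2}
Let $E$ be an analytic equivalence relation on $\R^n$ whose classes are Lebesgue null. Then every measurable set of positive measure contains a compact partial transversal of Hausdorff dimension $n$. Moreover, there is a $\sigma$-compact partial transversal that meets every non-empty open set in a set of dimension $n$.
\end{thm}

A class of positive measure contains a compact set of dimension $n$. Also, a proper analytic subgroup of $\R^n$ is null, by the theorem of Steinhaus. So Theorem~\ref{main2} has the following consequences.

\begin{cor}
Every analytic equivalence relation on $\R^n$ is smooth on a compact set of Hausdorff dimension $n$. For every proper analytic subgroup $H$ of $\R^n$ there is a compact set $K$ of dimension $n$ with $(K-K)\cap H=\{0\}$.
\end{cor}

For gauge functions the answer is the opposite of that in the countable case. Define the \emph{density relation} on $\Sigma$ by calling $x$ and $y$ equivalent if $\{i\colon x_i\neq y_i\}$ has density zero. It is Borel, and its classes have dimension zero \cite{Eg49}.

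\begin{thm}\label{main3}
Let $g$ be a gauge function with $\lim_{r\to0}\log g(r)/\log r=1$. Then the density relation is not smooth on any Borel set of positive $\mathcal H^g$-measure.
\end{thm}

Here is the plan of the proof. Suppose that the classes in $\R^n$ have dimension $\alpha$. A random set $B$ of codimension slightly larger than $\alpha$ misses any given class, so it is essentially a partial transversal. Random sets are used in a similar way to avoid patterns in \cite{DPZ21}. However, the dimension of $B$ is less than $n-\alpha$. We therefore use $B$ only as a set of labels. We show that the union of the classes through $B$ has almost full dimension. On this union, the point of $B$ in the class of $x$ is an invariant of $x$. The insertion idea then selects at most one point from each class with no further loss.

Section 2 collects the results that we quote, and Section 3 contains the insertion argument. Theorems~\ref{main1} and~\ref{main2} are proved in Section 4, and Theorem~\ref{main3} in Section 5.

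\section{Preliminaries}

\subsection{Hausdorff dimension}
Let $P(X)$ be the Polish space of Borel probability measures on $X$ with the weak topology. We write $\|\nu\|$ for the total mass of a finite measure $\nu$. For $t>0$, the $t$-energy of $\nu$ is
\[
I_t(\nu)=\iint\rho(x,x')^{-t}\,d\nu(x)\,d\nu(x').
\]
If a nonzero measure of finite $t$-energy is concentrated on $S$, then $\dimh(S)\geq t$.

We call $\nu\in P(X)$ an \emph{$(s,c)$-Frostman measure} if $\nu(U)\leq c\,\diam(U)^s$ for all Borel sets $U$. It suffices to check this for open sets, so these measures form a closed subset of $P(X)$. They have finite $t$-energy for $0<t<s$.

\begin{thm}[Howroyd \cite{Ho95}; see also {\cite[Chapter 8]{Ma95}}]\label{frostman}
Let $A\subset X$ be analytic with $\dimh(A)>s\geq0$. Then $A$ contains a compact set of dimension greater than $s$. If $s>0$, then for some $c$ there is an $(s,c)$-Frostman measure concentrated on $A$.
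\end{thm}

On $\Sigma$ we use the metric $\rho(x,y)=2^{-k}$, where $k$ is the length of the longest common prefix of $x$ and $y$. The cylinder of a word $w$ is denoted by $[w]$, and $m$ is the measure with $m([w])=2^{-|w|}$. The next lemma, which combines known results, reduces our problem to $\Sigma$.

\begin{lem}\label{transfer}
Let $A\subset X$ be analytic with $\dimh(A)>s>0$. Then there is a Borel injection $\sigma\colon\Sigma\to A$ such that $\dimh(\sigma(S))\geq s\dimh(S)$ for every $S\subset\Sigma$.
\end{lem}

\begin{proof}
Mendel and Naor \cite{MN13} proved that a compact metric space of dimension greater than $s$ has a compact subset of dimension greater than $s$ that is bi-Lipschitz equivalent to an ultrametric space. By Theorem~\ref{frostman}, $A$ contains such a set $Y$. Keleti, M\'ath\'e and Zindulka \cite{KMZ14} proved that a compact ultrametric space of positive $\mathcal H^s$-measure can be mapped onto $[0,1]$ by an $s$-H\"older map. So there is an $s$-H\"older surjection $h\colon Y\to[0,1]$.

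Let $\sigma_0\colon[0,1]\to Y$ be a Borel right inverse of $h$. Since $h(\sigma_0(T))=T$, we have $\dimh(\sigma_0(T))\geq s\dimh(T)$ for every $T\subset[0,1]$. Let $\beta_0\colon\Sigma\to[0,1]$ be a Borel bijection that agrees with $x\mapsto\sum_i x_i2^{-i}$ outside a countable set. It preserves the dimension of every set, so $\sigma=\sigma_0\circ\beta_0$ is as required.
\end{proof}

\subsection{Analytic sets}
Analytic sets are measurable for the completion of every finite Borel measure, and we apply Fubini's theorem to them freely. If $C\subset Y\times X$ is analytic, where $Y$ is Polish, then
\begin{equation}\label{KT}
\{(\nu,y,r)\in P(X)\times Y\times\R\colon \nu(C_y)>r\}\quad\text{is analytic};
\end{equation}
see \cite[Theorem 29.26]{Ke95}.

\begin{thm}[Silver \cite{Si80}]\label{silver}
Let $F$ be a Borel equivalence relation on a Borel subset of a Polish space. If an analytic subset $M$ of its domain meets uncountably many classes, then $M$ contains a Cantor set of pairwise inequivalent points.
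\end{thm}

This form follows from the usual one by pulling $F$ back along a continuous map of $\mathbb N^{\mathbb N}$ onto $M$.

\begin{thm}[Mycielski \cite{My67}]\label{mycielski}
Let $\lambda$ be a non-atomic Borel probability measure on a Polish space, let $M$ be a set of full measure, and let $R$ be a $\lambda\times\lambda$-null set. Then $M$ contains a Cantor set in which no pair of distinct points belongs to $R$.
\end{thm}

\subsection{The modulus of a family of measures}
Let $X$ be compact and $\mu\in P(X)$. Following Fuglede \cite{Fu57}, the modulus of a family $\mathcal N\subset P(X)$ is
\[
\Mod(\mathcal N)=\inf\Bigl\{\int f^2\,d\mu\colon f\colon X\to[0,\infty]\text{ is Borel},\ \int f\,d\nu\geq1\text{ for all }\nu\in\mathcal N\Bigr\}.
\]
The \emph{barycentre} of a probability measure $\lambda$ on $P(X)$ is the measure $\int\nu\,d\lambda(\nu)$ on $X$. We need the following part of the duality theorem of Ambrosio, Di Marino and Savar\'e.

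\begin{thm}[\cite{ADS15}]\label{duality}
If $\mathcal N\subset P(X)$ is analytic and $\Mod(\mathcal N)>0$, then there is a Borel probability measure concentrated on $\mathcal N$ whose barycentre is absolutely continuous with respect to $\mu$.
\end{thm}

\section{Partial transversals from invariants}

In this section we turn a large set on which the relation has a non-atomic invariant into an equally large partial transversal.

\subsection{The insertion step}
The following proposition adapts the construction of \cite{X95,LLX20}. In its proof, the sets $W_i$ play the part of the prefixes, and the atoms of $\mathcal V_j$ play the part of the late blocks into which a prefix is copied. Letting $j\to\infty$ corresponds to making the insertion sparse.

\begin{prop}\label{insertion}
Let $E$ be an equivalence relation on $X$, let $Y$ be a Polish space, and let $t>0$. Let $\pi$ be a finite Borel measure on $X\times Y$, and let $G$ be a $\pi$-measurable set with $\pi(G)>0$. Assume that
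\begin{enumerate}
\item if $(x,y),(x',y')\in G$ and $xEx'$, then $y=y'$;
\item the first marginal of $\pi$ has finite $t$-energy;
\item the second marginal of $\pi$ has no atoms.
\end{enumerate}
Then the projection of $G$ to $X$ contains a compact partial transversal of dimension at least $t$.
\end{prop}

\begin{proof}
Fix a compatible metric on $X\times Y$, and write $z=(x,y)$ and $z'=(x',y')$. For a measure $\kappa$ on $X\times Y$, let $J(\kappa)$ be the $t$-energy of its first marginal. Choose a compact set $L_0\subset G$ of positive measure, and let $\pi_0=\pi|_{L_0}$. Fix $a$ and $b$ with $0<a<\|\pi_0\|$ and $J(\pi_0)<b$. We construct compact sets $L_0\supset L_1\supset\dotsb$ and measures $\pi_n\ll\pi$ concentrated on $L_n$ according to the following rules:
\begin{enumerate}
\item[(R1)] $\|\pi_n\|>a$ and $J(\pi_n)<b$;
\item[(R2)] for $n\geq1$, two points of $L_n$ with the same second coordinate are at distance less than $1/n$.
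\end{enumerate}

Suppose that $L_{n-1}$ and $\kappa=\pi_{n-1}$ are given. Partition $L_{n-1}$ into Borel sets $W_1,\dotsc,W_N$ of diameter less than $1/n$. Let $\mathcal V_1,\mathcal V_2,\dotsc$ be a refining sequence of finite Borel partitions of $Y$ that separates points. Let $D_j$ be the set of pairs $(z,z')$ such that $y$ and $y'$ lie in the same atom of $\mathcal V_j$. The sets $D_j$ decrease to $\{y=y'\}$, which is $\kappa\times\kappa$-null by (3).

Fix $j$. Give the atoms $V\in\mathcal V_j$ independent labels $\varphi(V)$, uniformly distributed in $\{1,\dotsc,N\}$. For $z\in L_{n-1}$ with $y\in V$, put
\[
Q(z)=\begin{cases}N,&\text{if }z\in W_{\varphi(V)},\\ 0,&\text{otherwise.}\end{cases}
\]
Then $\Ex[Q(z)]=1$. Moreover, $\Ex[Q(z)Q(z')]$ equals $1$ outside $D_j$ and is at most $N$ on $D_j$. Hence $\Ex\|Q\kappa\|=\|\kappa\|$, and
\begin{align*}
\operatorname{Var}\|Q\kappa\|&\leq N\,(\kappa\times\kappa)(D_j),\\
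\Ex[J(Q\kappa)]&\leq J(\kappa)+N\iint_{D_j}\rho(x,x')^{-t}\,d\kappa(z)\,d\kappa(z').
\end{align*}
Let $j\to\infty$, with $N$ fixed. The variance tends to $0$, so $\Prob(\|Q\kappa\|>a)\to1$. The last integral tends to $0$ by dominated convergence, so Markov's inequality gives
\[
\liminf_{j\to\infty}\Prob(J(Q\kappa)<b)\geq1-J(\kappa)/b>0.
\]
Thus for some $j$ and some labelling we have both $\|Q\kappa\|>a$ and $J(Q\kappa)<b$.

Choose a compact set $L_n\subset\{Q>0\}$ with $(Q\kappa)(L_n)>a$, and let $\pi_n$ be the restriction of $Q\kappa$ to $L_n$. Then (R1) holds. Two points of $L_n$ whose second coordinates lie in the same atom $V$ both belong to $W_{\varphi(V)}$, which gives (R2).

Let $L=\bigcap_nL_n$, and let $K$ be its projection to $X$. The normalized measures $\pi_n/\|\pi_n\|$ live on the compact set $L_0$ and satisfy $J\leq b/a^2$. Any weak limit point is a probability measure on $L$, and it satisfies the same bound by lower semicontinuity. Therefore $\dimh(K)\geq t$. Finally, let $(x,y),(x',y')\in L$ with $xEx'$. Then $y=y'$ by (1), and hence $x=x'$ by (R2).
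\end{proof}

\subsection{Relations with many large classes}
Let $E$ be analytic. For $s,c>0$, let $\M(s,c)$ be the set of $(s,c)$-Frostman measures $\nu$ with $(\nu\times\nu)(E)=1$. This set is analytic by \eqref{KT}, and it is Borel if $E$ is Borel. By Fubini's theorem, each $\nu\in\M(s,c)$ is concentrated on a single class, which we denote by $C(\nu)$. For $\nu,\nu'\in\M(s,c)$, the number $(\nu\times\nu')(E)$ is $1$ if $C(\nu)=C(\nu')$ and $0$ otherwise.

\begin{lem}\label{many}
Let $A\subset X$ be analytic. Let $Y\subset\M(s,c)$ be a Cantor set of measures concentrated on $A$ such that the classes $C(\nu)$, $\nu\in Y$, are distinct. Then for every $t\in(0,s)$, the set $A$ contains a compact partial transversal of dimension at least $t$.
\end{lem}

\begin{proof}
Take a non-atomic probability measure $\lambda$ on $Y$, and let $\pi=\int\nu\times\delta_\nu\,d\lambda(\nu)$, a measure on $X\times Y$. The set
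\[
G=\{(x,\nu)\in A\times Y\colon x\in C(\nu)\}=\{(x,\nu)\in A\times Y\colon\nu([x]_E)>0\}
\]
is analytic by \eqref{KT}, and $\pi(G)=1$. It satisfies condition (1) of Proposition~\ref{insertion}, because the classes $C(\nu)$ are distinct. The first marginal of $\pi$ is an $(s,c)$-Frostman measure, and the second marginal is $\lambda$. So Proposition~\ref{insertion} applies.
\end{proof}

\section{Partial transversals of analytic equivalence relations}

An analytic relation need not have a non-atomic invariant on any set of positive measure, as the Vitali relation shows. We now produce one on a set of almost full dimension.

\subsection{Measures on the classes}
The next lemma says that, unless the classes become small after a null set is removed, they carry Frostman measures that are evenly spread on average.

\begin{lem}\label{spread}
Let $X$ be compact, let $\mu\in P(X)$, let $E$ be analytic, and let $s>0$. Assume that for every Borel set $Z$ with $\mu(Z)=1$ there is a class $C$ with $\dimh(C\cap Z)>s$. Then for some $c$ there is a probability measure $\lambda$ concentrated on $\M(s,c)$ whose barycentre is absolutely continuous with respect to $\mu$.
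\end{lem}

\begin{proof}
The family $\mathcal N=\bigcup_{c\in\mathbb N}\M(s,c)$ is analytic. Suppose that $\Mod(\mathcal N)=0$. Choose Borel functions $f_k\geq0$ with $\|f_k\|_{L^2(\mu)}\leq2^{-k}$ and $\int f_k\,d\nu\geq1$ for all $\nu\in\mathcal N$. Then $f=\sum_kf_k$ is finite $\mu$-almost everywhere, and $\int f\,d\nu=\infty$ for all $\nu\in\mathcal N$.

By assumption, some class $C$ meets $\{f<\infty\}$ in a set of dimension greater than $s$. Hence the analytic set $C\cap\{f\leq M\}$ has dimension greater than $s$ for some $M\in\mathbb N$. By Theorem~\ref{frostman}, it carries a measure $\nu\in\mathcal N$. This gives $\int f\,d\nu\leq M$, a contradiction.

So $\Mod(\mathcal N)>0$. Take the measure given by Theorem~\ref{duality}, restrict it to a set $\M(s,c)$ of positive measure, and normalize.
\end{proof}

\subsection{The Cantor space}
The random set below is fractal percolation. The martingale attached to it goes back to Kahane and Peyri\`ere \cite{KP76}, and its use as a test of dimension to Hawkes \cite{Ha81} and Lyons \cite{Ly90}. We apply it to one coordinate of a measure on $E$, and estimate the energy of the other coordinate.

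\begin{prop}\label{cantor}
Let $E$ be an analytic equivalence relation on $\Sigma$, and let $0<\theta<1$. If every class has dimension at most $\theta$, then there is a compact partial transversal of dimension at least $\theta$.
\end{prop}

\begin{proof}
Let $\alpha_0$ be the infimum of the numbers $\alpha\geq0$ for which there is a Borel set $Z$ with $m(Z)=1$ and $\dimh(C\cap Z)\leq\alpha$ for every class $C$. Then $\alpha_0\leq\theta$. Taking a countable intersection, we fix a set $Z$ that works for $\alpha_0$ itself. Choose $\alpha$, $\beta$ and $\gamma$ such that
\begin{equation}\label{parameters}
0\leq\alpha\leq\alpha_0<\beta<\gamma<1,\qquad\theta+\gamma-\alpha<1,
\end{equation}
where $0<\alpha<\alpha_0$ if $\alpha_0>0$. The rest of the proof has four steps.

\medskip\noindent\textbf{Step 1: a measure on $E$.}
We claim that there are a constant $c_0$ and a nonzero finite measure $\pi$ on $\Sigma\times\Sigma$, concentrated on $E$, such that for all words $u$ and $v$,
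\begin{equation}\label{twosided}
\pi([u]\times[v])\leq c_0\,2^{-\max\{|u|,|v|\}-\alpha\min\{|u|,|v|\}}.
\end{equation}

If $\alpha=0$, take the image of $m$ under $x\mapsto(x,x)$. If $\alpha>0$, then $\alpha<\alpha_0$, so Lemma~\ref{spread} applies with $\mu=m$ and $s=\alpha$. It gives a measure $\lambda$ on some $\M(\alpha,c)$ whose barycentre has a density $\psi$ with respect to $m$. Choose $M$ such that $H=\{\psi\leq M\}$ has positive measure for the barycentre, and put
\[
\pi=\int(\nu|_H)\times(\nu|_H)\,d\lambda(\nu).
\]
This measure is nonzero, symmetric and concentrated on $E$. Moreover,
\[
\pi([u]\times[v])\leq c\,2^{-\alpha|v|}\int\nu(H\cap[u])\,d\lambda(\nu)\leq cM\,2^{-|u|-\alpha|v|}.
\]
By symmetry, \eqref{twosided} follows. Taking $u$ empty shows that the second marginal $\eta$ of $\pi$ is at most $c_0m$. In particular, $\pi$ is concentrated on $E\cap(\Sigma\times Z)$.

\medskip\noindent\textbf{Step 2: an energy estimate.}
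We show that
\[
J=\iint\rho(x,x')^{-\theta}\rho(y,y')^{-\gamma}\,d\pi(x,y)\,d\pi(x',y')<\infty.
\]
The number $\rho(x,x')^{-\theta}$ is at most the sum of $2^{\theta|u|}$ over the common prefixes $u$ of $x$ and $x'$, and likewise for $y$ and $y'$. So \eqref{twosided} gives
\[
J\leq\sum_{u,v}2^{\theta|u|+\gamma|v|}\pi([u]\times[v])^2
\leq c_0\|\pi\|\sum_{i,j\geq0}2^{\theta i+\gamma j-\max\{i,j\}-\alpha\min\{i,j\}}.
\]
Let $\delta=\min\{1-\gamma,\,1-\theta-\gamma+\alpha\}$, which is positive by \eqref{parameters}. If $i\geq j$, the exponent is $-(1-\theta)i+(\gamma-\alpha)j\leq-\delta i$. If $j\geq i$, it is $-(1-\gamma)j+(\theta-\alpha)i\leq-\delta j$. Hence the series converges.

\medskip\noindent\textbf{Step 3: percolation.}
Retain each non-empty word independently with probability $2^{-\beta}$, and denote the outcome by $\omega$. Let $B=B(\omega)$ be the compact set of points all of whose non-empty prefixes are retained. A cylinder $[w]$ meets $B$ with probability at most $2^{-\beta|w|}$. Covering by cylinders, we obtain
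\begin{equation}\label{miss}
\dimh(S)<\beta\quad\Longrightarrow\quad B\cap S=\emptyset\ \text{ almost surely}.
\end{equation}

Put $Q_n(y)=2^{\beta n}$ if the prefixes of $y$ of lengths $1,\dotsc,n$ are all retained, and $Q_n(y)=0$ otherwise. Then
\[
\Ex[Q_n(y)]=1,\qquad\Ex[Q_n(y)Q_n(y')]\leq\rho(y,y')^{-\beta}.
\]
Let $d\pi_n(x,y)=Q_n(y)\,d\pi(x,y)$. For each of the countably many clopen sets $U\subset\Sigma\times\Sigma$, the sequence $\pi_n(U)$ is a non-negative martingale. So almost surely $\pi_n$ converges weakly to a measure $\pi_\omega$, which is concentrated on $\Sigma\times B$.

The kernel $h=\rho(x,x')^{-\theta}\rho(y,y')^{-(\gamma-\beta)}$ is lower semicontinuous and at least $1$, and
\[
\Ex\iint h\,d\pi_n\,d\pi_n\leq J\quad\text{for all }n.
\]
Thus the martingale $\|\pi_n\|$ is bounded in $L^2$, so $\Ex\|\pi_\omega\|=\|\pi\|>0$. By Fatou's lemma, $\iint h\,d\pi_\omega\,d\pi_\omega<\infty$ almost surely. In particular, almost surely the first marginal of $\pi_\omega$ has finite $\theta$-energy and its second marginal has no atoms.

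We also need a conditional bound. Fix a word $v$ and write $\omega=(\omega',\omega'')$, where $\omega''$ records the words that properly extend $v$. Let $\Ex''$ denote expectation over $\omega''$. For a clopen set $U\subset\Sigma\times[v]$ and $n\geq|v|$, we have $\Ex''[\pi_n(U)]\leq2^{\beta|v|}\pi(U)$. By Fatou's lemma and the regularity of measures, for almost every $\omega'$,
\begin{equation}\label{conditional}
\Ex''[\pi_\omega(U)]\leq2^{\beta|v|}\pi(U)\quad\text{for all Borel sets }U\subset\Sigma\times[v].
\end{equation}
For the empty word, this shows that $\pi_\omega$ is almost surely concentrated on $E\cap(\Sigma\times Z)$.

\medskip\noindent\textbf{Step 4: the invariant.}
For a non-empty word $v$, let $v^*$ be obtained from $v$ by changing the last symbol, and put
\[
N_v=\{y\in[v]\colon[y]_E\cap Z\cap[v^*]\cap B\neq\emptyset\}.
\]
We claim that $\pi_\omega(\Sigma\times N_v)=0$ almost surely. Split $\omega=(\omega',\omega'')$ at $v$ as above. The set $[v^*]\cap B$ depends only on $\omega'$, and hence so does $N_v$. The set of pairs $(\omega',y)$ with $y\in N_v$ is analytic. For each fixed $y$ we have $\dimh([y]_E\cap Z)\leq\alpha_0<\beta$, so $\Prob(y\in N_v)=0$ by \eqref{miss}.

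By Fubini's theorem, this set of pairs is contained in a Borel set $\widetilde N$ whose section $\widetilde N_{\omega'}\subset[v]$ is $\eta$-null for almost every $\omega'$. Applying \eqref{conditional} to $U=\Sigma\times\widetilde N_{\omega'}$ proves the claim.

Now fix an outcome $\omega$ for which $\pi_\omega\neq0$ and all the almost sure statements above hold. Then $\pi_\omega$ is concentrated on
\[
G=\Bigl\{(x,y)\in E\colon y\in(B\cap Z)\setminus\bigcup_vN_v\Bigr\}.
\]
Let $(x,y),(x',y')\in G$ with $xEx'$. Then $yEy'$ by transitivity. Suppose that $y\neq y'$, and let $v$ be the shortest prefix of $y$ that is not a prefix of $y'$. Then $y'\in[y]_E\cap Z\cap[v^*]\cap B$, so $y\in N_v$, a contradiction. Hence $y=y'$.

Thus $\pi_\omega$ and $G$ satisfy the hypotheses of Proposition~\ref{insertion} with $t=\theta$, and that proposition gives the required partial transversal.
\end{proof}

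\subsection{Proof of Theorem~\ref{main1}}
(1) Choose $s'$ and $\theta<1$ such that $s<\theta s'$ and $0<s'<\dimh(A)$. Let $\sigma\colon\Sigma\to A$ be given by Lemma~\ref{transfer} for $s'$. Call $x,y\in\Sigma$ equivalent if $\sigma(x)E\sigma(y)$. This is an analytic equivalence relation on $\Sigma$. By Proposition~\ref{cantor}, there is an analytic set $S\subset\Sigma$ with $\dimh(S)\geq\theta$ that is either a class or a partial transversal of this relation.

The analytic set $\sigma(S)\subset A$ has dimension at least $\theta s'>s$. It either lies in one $E$-class or is a partial transversal of $E$. By Theorem~\ref{frostman}, it contains a compact set of dimension greater than $s$.

(2) A partial transversal meets countably many classes in a countable set, so (a) and (b) exclude each other. Assume that (a) fails, and let
\[
d=\inf\{\dimh(A\setminus[D]_E)\colon D\subset X\text{ is countable}\}.
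\]
The infimum is attained, by taking a countable union, so $d>s$. Fix $s<t<s'<d$.

Suppose first that only countably many classes meet $A$ in a set of dimension greater than $s'$. These classes are Borel, so removing them leaves an analytic set $A'$ with $\dimh(A')\geq d>s'$. Apply part (1) to $A'$ and $s'$. The resulting compact set cannot lie in one class, so (b) holds.

Suppose now that there are uncountably many such classes. By Theorem~\ref{frostman}, there is $c\in\mathbb N$ such that uncountably many classes have the form $C(\nu)$ with $\nu$ in the analytic set
\[
M=\{\nu\in\M(s',c)\colon\nu(A)=1\}.
\]
On the Borel set $\M(s',c)$, the relation $C(\nu)=C(\nu')$ is Borel, since it is given by $(\nu\times\nu')(E)=1$. By Theorem~\ref{silver}, $M$ contains a Cantor set of measures with distinct classes. Lemma~\ref{many} then gives a compact partial transversal in $A$ of dimension at least $t>s$. \qed

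\subsection{Proof of Theorem~\ref{main2}}
We begin with the following statement.

\medskip\noindent\textbf{Claim.} Let $A\subset\R^n$ be measurable and of positive measure, and let $0<s<n$. Then $A$ contains a compact partial transversal $K$ such that $\dimh(K)>s$ and $[K]_E$ is null.

\medskip\noindent\textbf{Proof of the claim.}
We may assume that $A$ is compact. Let $\mu$ be the normalized Lebesgue measure on $A$, and fix $s<t<s'<n$. We first find a compact partial transversal $K_0\subset A$ of dimension greater than $s$.

If some Borel set $Z\subset A$ of full measure meets every class in a set of dimension at most $s'$, then Theorem~\ref{main1}(1), applied to $Z$ and $s'$, gives $K_0$.

Otherwise, Lemma~\ref{spread} applies to the space $A$. It gives a probability measure $\lambda$ on some $\M(s',c)$ with barycentre $\bar\nu\ll\mu$. Since the classes are null,
\[
\iint(\nu\times\nu')(E)\,d\lambda(\nu)\,d\lambda(\nu')=(\bar\nu\times\bar\nu)(E)=0.
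\]
Thus $C(\nu)\neq C(\nu')$ for $\lambda\times\lambda$-almost all pairs, and in particular $\lambda$ has no atoms. By Theorem~\ref{mycielski}, $\M(s',c)$ contains a Cantor set of measures with distinct classes. Lemma~\ref{many} gives $K_0$, of dimension at least $t$.

Next, apply Lemma~\ref{transfer} to $K_0$ with an exponent strictly between $s$ and $\dimh(K_0)$, to get an injection $\sigma\colon\Sigma\to K_0$. For $a\in\Sigma$ let
\[
S_a=\{x\in\Sigma\colon x_{2^k}=a_k\text{ for all }k\geq1\}.
\]
These compact sets are pairwise disjoint. Each has dimension one, because the prescribed positions have density zero. Since $K_0$ is a partial transversal, the uncountably many analytic sets $[\sigma(S_a)]_E$ are pairwise disjoint, so one of them is null. For that $a$, let $K$ be a compact subset of $\sigma(S_a)$ of dimension greater than $s$. The claim is proved.

\medskip
Let $A_1,A_2,\dotsc$ be measurable sets of positive measure. By the claim, we can choose recursively compact partial transversals
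\[
K_j\subset A_j\setminus\bigcup_{i<j}[K_i]_E
\]
such that $\dimh(K_j)>n-1/j$ and $[K_j]_E$ is null. Their union is a partial transversal. If the sets $A_j$ run through all rational balls, each infinitely often, this union meets every non-empty open set in a set of dimension $n$.

Finally, let $A$ be a measurable set of positive measure. Choose $p\in A$ such that every ball around $p$ meets $A$ in a set of positive measure, and take $A_j=(A\cap B(p,1/j))\setminus[p]_E$. Then $\{p\}\cup\bigcup_jK_j$ is a compact partial transversal in $A$ of dimension $n$. \qed

\begin{remark}
The results of \cite{MRS24} also hold for locally countable Borel quasi-orders. Theorem~\ref{main1} has no such extension to general Borel orders. For the coordinatewise order on $\R^2$, every chain and every antichain lies on a Lipschitz curve and so has dimension at most one. We have also not treated coanalytic equivalence relations, which Silver's theorem covers, since Theorems~\ref{frostman} and~\ref{duality} are used for analytic sets.
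\end{remark}

\section{The density relation and gauge functions}

A gauge function is a non-decreasing, right-continuous function $g\colon[0,\infty)\to[0,\infty)$ that vanishes only at $0$. The measure $\mathcal H^g$ is defined like $\mathcal H^s$, with $g(\diam U)$ in place of $\diam(U)^s$. Frostman's lemma holds in $\Sigma$ for every gauge function: a Borel set of positive $\mathcal H^g$-measure carries a probability measure $\xi$ with $\xi([w])\leq c\,g(2^{-|w|})$ for some $c$ and all words $w$; see \cite[Chapter II]{Ca67} and \cite{Ho95}.

\subsection{Dense subsets of the cube}
We use a standard consequence of the concentration of measure. Concentration in the cube is applied to the density of differences in a similar way in \cite{GMSW18}.

\begin{lem}\label{cube}
Let $U,V\subset\{0,1\}^\ell$ each have at least $2^{\ell-a}$ elements. Then some $u\in U$ and $v\in V$ differ in at most $\sqrt{2\ell a}$ positions.
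\end{lem}

\begin{proof}
Let $\phi$ be the Hamming distance to $U$, and let $e$ be its mean for the uniform distribution. By the bounded differences inequality \cite{Mc89}, for $r\geq0$ each of the events $\phi\leq e-r$ and $\phi\geq e+r$ has probability at most $\exp(-2r^2/\ell)$. Put $r_0=\sqrt{\ell a\ln2/2}$. Since $\phi=0$ on $U$, the first bound gives $e\leq r_0$. The second gives $\min_V\phi\leq e+r_0$. Finally, $2r_0\leq\sqrt{2\ell a}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
Let $E$ be the density relation. Suppose that a Borel map $f$ witnesses that $E$ is smooth on a Borel set $S$ with $\mathcal H^g(S)>0$. By Frostman's lemma and the assumption on $g$, there is a probability measure $\xi$ on $S$ such that
\begin{equation}\label{almostflat}
\xi([w])\leq2^{-|w|+b(|w|)}\quad\text{for all words }w,
\end{equation}
where $b\geq0$ and $b(\ell)=o(\ell)$. By Lusin's theorem, $f$ is continuous on a compact set $K_0\subset S$ with $\xi(K_0)>1/2$.

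We prune $K_0$. For a word $w$ of length $2^k$, $k\geq0$, put $\tau_w=2^{-|w|-k-2}$. The sum of all these numbers is $1/2$. Obtain $K_{j+1}$ from $K_j$ by removing every such cylinder $[w]$ with $\xi(K_j\cap[w])<\tau_w$, and let $K=\bigcap_jK_j$. Each word removes mass at most once, and then less than $\tau_w$. Hence $K$ is compact and $\xi(K)>0$. If $[w]$ meets $K$, then it was never removed, so $\xi(K\cap[w])\geq\tau_w$.

Let $w$ be a word of length $2^k$ whose cylinder meets $K$. By \eqref{almostflat}, the number of words $u$ of length $2^k$ such that $[wu]$ meets $K$ is at least $2^{2^k-a_k}$, where
\[
a_k=k+2+b(2^{k+1})=o(2^k).
\]
Take any two words $w$ and $w'$ of the same length $2^{k_0}$ whose cylinders meet $K$. Using Lemma~\ref{cube}, extend them block by block to points $x\in K\cap[w]$ and $x'\in K\cap[w']$. We can arrange that, for each $k\geq k_0$, these points differ in at most $\sqrt{2^{k+1}a_k}=o(2^k)$ of the positions in $(2^k,2^{k+1}]$. Then $xEx'$.

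Thus $E\cap(K\times K)$ is dense in $K\times K$. It is also closed, because $f$ is continuous on $K$. So $K$ lies in one class and has dimension zero. On the other hand, $\xi(K)>0$ and \eqref{almostflat} give $\dimh(K)=1$ by the mass distribution principle. This contradiction completes the proof. \qed

\begin{remark}
Take $g(r)=r\log(1/r)$ near $0$. By \cite{MRS24}, every countable Borel equivalence relation on $\Sigma$ is smooth on a set of positive $\mathcal H^g$-measure. By Theorem~\ref{main3}, the density relation is not. On the other hand, by Proposition~\ref{cantor} the density relation has compact partial transversals of dimension arbitrarily close to one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADS15} L. Ambrosio, S. Di Marino and G. Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. \textbf{17} (2015), 1817--1853.

\bibitem{Ca67} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

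\bibitem{CP26} \emph{Coding power of diagonally non computable functions}, preprint (2026), arXiv:2612.10667.

\bibitem{DPZ21} J. Denson, M. Pramanik and J. Zahl, \emph{Large sets avoiding rough patterns}, in: Harmonic analysis and applications, Springer, Cham, 2021, 59--75.

\bibitem{Eg49} H. G. Eggleston, \emph{The fractional dimension of a set defined by decimal properties}, Quart. J. Math. Oxford Ser. \textbf{20} (1949), 31--36.

\bibitem{Fu57} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. \textbf{98} (1957), 171--219.

\bibitem{GMSW18} N. Greenberg, J. S. Miller, A. Shen and L. B. Westrick, \emph{Dimension 1 sequences are close to randoms}, Theoret. Comput. Sci. \textbf{705} (2018), 99--112.

\bibitem{Ha81} J. Hawkes, \emph{Trees generated by a simple branching process}, J. London Math. Soc. (2) \textbf{24} (1981), 373--384.

\bibitem{Ho95} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

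\bibitem{KP76} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{KSZ13} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey theory on Polish spaces}, Cambridge Tracts in Mathematics, vol. 202, Cambridge University Press, 2013.

\bibitem{Ke95} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, New York, 1995.

\bibitem{KMZ14} T. Keleti, A. M\'ath\'e and O. Zindulka, \emph{Hausdorff dimension of metric spaces and Lipschitz maps onto cubes}, Int. Math. Res. Not. IMRN (2014), no. 2, 289--302.

\bibitem{LLX20} J. Li, J. L\"u and Y. Xiao, \emph{The Hausdorff dimension of multiply Xiong chaotic sets}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1904.00652.

\bibitem{Ly90} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. \textbf{18} (1990), 931--958.

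\bibitem{MRS24} A. Marks, D. Rossegger and T. Slaman, \emph{Hausdorff dimension and countable Borel equivalence relations}, arXiv:2410.22034.

\bibitem{Ma95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mc89} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in combinatorics 1989, Cambridge University Press, 1989, 148--188.

\bibitem{MN13} M. Mendel and A. Naor, \emph{Ultrametric subsets with large Hausdorff dimension}, Invent. Math. \textbf{192} (2013), 1--54.

\bibitem{My67} J. Mycielski, \emph{Algebraic independence and measure}, Fund. Math. \textbf{61} (1967), 165--169.

\bibitem{Si80} J. H. Silver, \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence relations}, Ann. Math. Logic \textbf{18} (1980), 1--28.

\bibitem{X95} J. Xiong, \emph{Hausdorff dimension of a chaotic set of shift of a symbolic space}, Sci. China Ser. A \textbf{38} (1995), 696--708.

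\end{thebibliography}

\end{document}
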